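# The exact strong rate of the Milstein scheme for elliptic SDEs with irregular coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an SDE with bounded measurable drift $b$ and bounded, Lipschitz, uniformly elliptic diffusion $\sigma$. We bound every moment of the Milstein error by a mean-square modulus of continuity of $b$ and $\nabla\sigma$. For $b\in C^\alpha$ and $\sigma\in C^{1+\alpha}$ this gives the optimal bound $Cn^{-(1+\alpha)/2}$. This removes the $\epsilon$-loss and the assumption $\sigma\in C^3$ from a theorem of Gerencsér, Lampl and Ling. We also settle the Sobolev case that they left open, and obtain the bound $Cn^{-3/4}$ for discontinuous drifts in every dimension. For scalar periodic drifts and additive noise we show that our estimate is two-sided.

## 1. Results

Let $W$ be a $d_1$-dimensional Brownian motion. On $[0,1]$ consider
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R^d .$$

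**Assumption (A).** The drift $b$ is Borel, $\sigma:\mathbb R^d\to\mathbb R^{d\times d_1}$ is Lipschitz, and $\nabla\sigma$ is a fixed Borel version of its weak derivative. For some $L\ge1$, everywhere,
$$|b|+|\sigma|+|\nabla\sigma|\le L,\qquad a:=\sigma\sigma^*\ge L^{-1}I .$$

Under (A) there is a unique strong solution [V]. Write $\underline t=\lfloor nt\rfloor/n$ and $\nabla\sigma(x)[z]=\sum_i z_i\partial_i\sigma(x)$. The Milstein scheme starts at $X^n_0=y_0\in\mathbb R^d$ and is defined by
$$dX^n_t=b(X^n_{\underline t})\,dt+\Sigma_t\,dW_t,\qquad 
\Sigma_t=\sigma(X^n_{\underline t})+\nabla\sigma(X^n_{\underline t})\big[\sigma(X^n_{\underline t})(W_t-W_{\underline t})\big].$$
For constant $\sigma$ it is the Euler scheme. With $\|\cdot\|_p$ the $L^p(\Omega)$ norm, put
$$\operatorname{err}_p(n)=\big\|\sup_{t\le1}|X_t-X^n_t|\big\|_p .$$

### The best previous results

To my knowledge, these are as follows, for $y_0=x_0$.

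* **Hölder drift.** Gerencsér, Lampl and Ling [GLL, Theorem 1.2] prove the rate $(1+\alpha)/2-\epsilon$ for $b\in C^\alpha$ and elliptic $\sigma\in C^3$. The same loss occurs for additive noise [BDG1]. The loss-free rate is known for a different, scalar scheme, which first removes the drift by the scale function [EMY, Proposition 1].
* **Sobolev drift.** Dareiotis, Gerencsér and Lê [DGL, Theorem 1.5], improving on [NS], obtain $(1+\alpha)/2-\epsilon$. They assume $\sigma=I$, bounded $b\in\dot W^{\alpha,q}$, $q\ge\max(2,d)$ and $p\le q$. Multiplicative noise is left open in [GLL, Remark 1.3].
* **Piecewise regular drift.** Transformed Milstein schemes have rate $3/4$ for $d=1$ [MY1], and $3/4-\epsilon$ for jumps across a $C^5$ hypersurface [R]. For $\sigma=I$ and jumps across Lipschitz boundaries, [DGL, Corollary 1.8] gives the Euler rate $\frac12+\frac1{2\max(2,d,p)}-\epsilon$. Remark 1.9 there asks whether the $L^2$ rate $(d+1)/(2d)$ is sharp.

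### What is new

For $0<\delta\le1$ and $\Delta_zf=f(\cdot+z)-f$, define
$$N_\delta(F)^2=\sup_{x\in\mathbb R^d}\int_\delta^2 r^{1-d}\int_{B_r(x)}|F(y)|^2\,dy\,dr,\qquad 
\omega_f(\delta)=\sup_{|z|\le\delta}N_\delta(\Delta_zf).$$
Thus $N_\delta(F)^2$ is a truncated Kato norm of $|F|^2$. We also write $\|F\|_{q,\mathrm{ul}}=\sup_x\|F\|_{L^q(B_1(x))}$.

**Theorem 1.** Assume (A) and let $1\le p<\infty$. There is $C=C(d,d_1,L,p)$ such that, for all $n\ge1$,
$$\operatorname{err}_p(n)\le C\Big(|x_0-y_0|+\frac1n+\frac{\omega_b(n^{-1/2})+\omega_{\nabla\sigma}(n^{-1/2})}{\sqrt n}\Big).$$

**Corollary 2.** Assume (A), $y_0=x_0$, $1\le p<\infty$ and $0<\alpha\le1$. In (a)–(c) the hypothesis is imposed on both $f=b$ and $f=\nabla\sigma$, and $C$ also depends on the constants in that hypothesis.

**(a)** If $|f(x)-f(y)|\le L'|x-y|^\alpha$, then $\operatorname{err}_p(n)\le Cn^{-(1+\alpha)/2}$.

**(b)** Let $2\le q<\infty$ and suppose $\|\Delta_zf\|_{q,\mathrm{ul}}\le L'|z|^\alpha$ for $|z|\le1$. This holds, for example, if $f\in\dot W^{\alpha,q}$. Then
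$$\operatorname{err}_p(n)\le C\begin{cases}n^{-(1+\alpha)/2},&q>d,\\ n^{-(1+\alpha)/2}\sqrt{\log 2n},&q=d,\\ n^{-(1+\alpha q/d)/2},&q<d.\end{cases}$$

**(c)** Let $\Gamma\subset\mathbb R^d$ be closed and satisfy
$$|\{y\in B_r(x):\operatorname{dist}(y,\Gamma)\le s\}|\le L'sr^{d-1}\qquad(x\in\mathbb R^d,\ 0<s\le r\le2).$$
Finite unions of Lipschitz graphs and of boundaries of bounded Lipschitz domains are examples. Suppose $|f(x)-f(y)|\le L'|x-y|^{1/2}$ whenever the segment $[x,y]$ misses $\Gamma$. Then $\operatorname{err}_p(n)\le Cn^{-3/4}$.

**(d)** Under (A) alone, $\operatorname{err}_p(n)\le Cn^{-1/2}$, and moreover $\sqrt n\,\operatorname{err}_p(n)\to0$.

Part (a) strengthens the main theorem of [GLL] in both hypothesis and conclusion. Part (b) settles the problem left open there, and improves [DGL] even for $\sigma=I$. Part (c) concerns the untransformed scheme, and answers the question of [DGL] in the negative for $d\ge3$. As in [GLL], we assume boundedness and uniform ellipticity. The unbounded or degenerate equations allowed in [MY1, R] are not covered.

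**Optimality.** Let $d=d_1=1$ and $\alpha<1$. For $\sigma=1$ and $b(x)=\sum_{j\ge1}2^{-\alpha j}\sin(2^jx)$, every method using $W$ at $n$ fixed times has $L^1$ error at least $cn^{-(1+\alpha)/2}$ [EMY, Theorem 1]. A bi-Lipschitz change of variable turns this equation into one with zero drift and elliptic $\sigma\in C^{1+\alpha}$ [EMY, Lemmas 1 and 2]. So the bound in (a) is optimal up to a constant, and neither Hölder exponent in its hypothesis can be lowered. The exponent $3/4$ in (c) is optimal by [MY2].

In a model case we prove more: Theorem 1 is sharp for every individual drift.

**Theorem 3.** Let $d=d_1=1$, $\sigma=1$ and $y_0=x_0$. Let $b$ be bounded, Borel and $2\pi$-periodic, and put $w_b(\delta)=\sup_{|z|\le\delta}\|\Delta_zb\|_{L^2(0,2\pi)}$. For $1\le p<\infty$ and $n\ge1$,
$$\operatorname{err}_p(n)+n^{-1}\asymp n^{-1/2}w_b(n^{-1/2})+n^{-1},$$
with constants depending only on $p$ and a bound for $|b|$. In particular, for $0<\alpha<1$, the error is $O(n^{-(1+\alpha)/2})$ if and only if $b$ belongs to the periodic Besov space $B^\alpha_{2,\infty}$.

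### Method

We use neither stochastic sewing nor Malliavin calculus. The main new tool is an explicit corrector at the spatial scale $n^{-1/2}$ (Lemma 7). It turns the quadrature error into a telescoping sum, a martingale and a small remainder. Since it is local, it needs only a comparison of one Milstein step with a Gaussian step.

The decomposition is in the spirit of Gordin's martingale approximation [G]. Spectral calculus was used for quadrature errors of stationary Markov processes in [AC]. Passing from conditional first moments to all moments is Khasminskii's idea; compare [BDG2]. The stability step follows the Zvonkin–Veretennikov method [Z, V], combined with maximal functions as in [DGL].

## 2. Notation

Fix $n$ and set
$$h=1/n,\qquad \delta=\sqrt h,\qquad t_k=kh,\qquad Y=X^n,\qquad y_k=Y_{t_k}.$$
The sequence $(y_k)$ is a homogeneous Markov chain. We write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_{t_k}]$, and $\mathbb E^x$ refers to the scheme started at $x$. Put $\langle y\rangle=1+|y|$. The norm $\|F\|_\infty$ is the true supremum.

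Implicit constants depend only on $d,d_1,L$ and exponents such as $p$. For upper bounds we may assume $p\ge2$. By the Burkholder–Davis–Gundy (BDG) inequality, $\sup_t|Y_t-y_0|$ has bounded moments of every order, and
$$\|Y_t-Y_{\underline t}\|_p+\|\Sigma_t-\sigma(Y_{\underline t})\|_p\lesssim\delta,\qquad 
\|Y_t-Y_{\underline t}-\sigma(Y_{\underline t})(W_t-W_{\underline t})\|_p\lesssim h. \tag{1}$$

For bounded Borel functions define
$$\|F\|_*=N_\delta(F)+\delta\|F\|_\infty,\qquad \varepsilon_f=\omega_f(\delta)+\delta\|f\|_\infty .$$
The norm $\|\cdot\|_*$ is translation invariant and monotone in $|F|$. It satisfies Minkowski's integral inequality, and $\|F\|_*\lesssim\|F\|_\infty$. Splitting $z$ into steps of length at most $\delta$ gives the first of the following bounds; the others are immediate:
$$\|\Delta_zf\|_*\le2\langle z/\delta\rangle\varepsilon_f,\qquad \varepsilon_f\le2\|f\|_*,\qquad 
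\varepsilon_{fg}\le\|f\|_\infty\varepsilon_g+\|g\|_\infty\varepsilon_f. \tag{2}$$
If $q>d$ and $q\ge2$, Hölder's inequality on each ball gives
$$N_\delta(F)\lesssim\|F\|_{q,\mathrm{ul}},\qquad\text{hence}\qquad 
\varepsilon_f\lesssim\delta\big(\|f\|_\infty+\|\nabla f\|_{q,\mathrm{ul}}\big). \tag{3}$$

Let $\pi_x$ be the density of $\mathcal N(0,a(x))$. Fix $\gamma(y)=e^{-c|y|^2}$, with $c>0$ so small that, uniformly in $x$,
$$\langle y\rangle^3\big(\pi_x(y)+|\nabla\pi_x(y)|\big)\lesssim\gamma(y).$$
For $0<t\le h$ define the one-step operators
$$Q_tf(x)=\mathbb E^xf(Y_t),\qquad P_tf(x)=\mathbb Ef(x+\sigma(x)W_t).$$

## 3. Estimates on the law of the scheme

**Lemma 4 (one step).** Start the scheme at $x$, let $0<t\le h$, and put $\xi=(Y_t-x)/\sqrt t$. If $\phi$ is Borel and $|\phi(y)|\le A\langle y\rangle^\ell$, then
$$\Big|\mathbb E\phi(\xi)-\int\phi\,\pi_x\Big|\lesssim_\ell\sqrt t\int|\phi|\gamma+At .$$
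In particular, $\mathbb E|\phi(\xi)|\lesssim_\ell\int|\phi|\gamma+At$.

*Proof.* Put $s=\sqrt t$ and evaluate all coefficients at $x$. By Brownian scaling we may take
$$\xi=\zeta+s\Big(b+\int_0^1\nabla\sigma[\sigma W_r]\,dW_r\Big),\qquad\zeta=\sigma W_1 .$$
Both $\xi$ and $\zeta$ have bounded moments, so we may assume that $s$ is below a small constant.

Let $w=\sigma^*a^{-1}\zeta$ and $\widetilde W_r=W_r-rw$. The process $\widetilde W$ is uncorrelated with $\zeta$, and they are jointly Gaussian, so they are independent. Passing to the limit in Riemann sums gives
$$\int_0^1W^i\,dW^j=J^{ij}+w^j\int_0^1\widetilde W^i_r\,dr+w^i\Big(\widetilde W^j_1-\int_0^1\widetilde W^j_r\,dr\Big)+\tfrac12w^iw^j,$$
where $J^{ij}$ is $\widetilde W$-measurable. The identity also shows that $J^{ij}$ has bounded moments.

Hence $\xi=T(\zeta)$, where $T(z)=z+s\Pi(z)$ and $\Pi$ is a $\widetilde W$-measurable polynomial of degree at most two. There is a $\widetilde W$-measurable $\Lambda$, with bounded moments of every order, such that
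$$|\Pi(z)|\le\Lambda\langle z\rangle^2,\qquad|\nabla\Pi(z)|\le\Lambda\langle z\rangle .$$

Put $R=s^{-1/8}$ and $O=\{z:\langle z\rangle<R\}$. Condition on $\widetilde W$ and suppose $\Lambda\le R$. On the ball $O$ we have $|\nabla T-I|\le\frac12$ and $|T(z)-z|\le1$, so $T$ is a diffeomorphism of $O$ onto its image. This image contains every $y$ with $\langle y\rangle<R-1$, because $z\mapsto y-s\Pi(z)$ is then a contraction of $\overline B_1(y)$.

For $z\in O$ and $y=T(z)$,
$$\Big|\log\frac{\pi_x(z)}{\pi_x(y)\det\nabla T(z)}\Big|\lesssim s\Lambda\langle z\rangle^3\le1 .$$
Since $\langle z\rangle\le2\langle y\rangle$, it follows that $|\pi_x(z)/\det\nabla T(z)-\pi_x(y)|\lesssim s\Lambda\gamma(y)$. Changing variables,
$$\Big|\int_O\phi(T(z))\pi_x(z)\,dz-\int_{T(O)}\phi\,\pi_x\Big|\lesssim s\Lambda\int|\phi|\gamma .$$
Now take expectations. The omitted parts are supported on $\{\Lambda>R\}\cup\{\langle\zeta\rangle\ge R-1\}$, which has probability $O(s^4)$. By Cauchy–Schwarz they contribute $O_\ell(As^2)$. ∎

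Applying the lemma to $\phi(y)=\Delta_{\sqrt t\,y}f(x)$ and using (2) gives
$$\|Q_tf-P_tf\|_*\lesssim\delta\varepsilon_f\qquad(0<t\le h). \tag{4}$$

**Lemma 5 (occupation bound).** For every $x$ and every bounded Borel $F$,
$$\mathbb E^x\,h\sum_{k<n}|F(y_k)|^2\lesssim\|F\|_*^2 .$$

*Proof.* Fix $w\in\mathbb R^d$. Define the following functions of $z$:
$$\rho=\big(\delta^2+(z-w)\cdot a(w)^{-1}(z-w)\big)^{1/2},\qquad 
\lambda=\langle z-w\rangle,\qquad\vartheta=\rho^{1-d}\lambda^{-3}.$$
Note that $\rho\asymp\delta+|z-w|$. For $\psi_s=\int_1^\rho r^{1-d+s}dr$, differentiation gives
$$a(w):\nabla^2\psi_s=\rho^{s-d}\big(s+(d-s)\delta^2\rho^{-2}\big).$$
Let $\psi=\chi(\rho)(\psi_0+\psi_{1/2})$, where $\chi$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
$$|\nabla\psi|+\rho|\nabla^2\psi|\lesssim\vartheta,\qquad 
a(w):\nabla^2\psi\ge\delta^2\rho^{-d-2}+\tfrac12\rho^{-1/2}\vartheta-C\lambda^{-d-2}. \tag{5}$$
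For $\rho\le1$ this follows from the formula above and $\lambda\asymp1$. For $\rho\ge1$ we have $\rho\asymp\lambda$, and every term in the second inequality is $O(\lambda^{-d-2})$.

Every weight $\varpi=\rho^\beta\lambda^{\beta'}$ satisfies $\varpi(z')/\varpi(z)\lesssim\langle(z'-z)/\delta\rangle^{|\beta|+|\beta'|}$ for all $z,z'$. Start the scheme at $z$ and let $t<h$. By (1), and Jensen's inequality for the lower bound, $\|\varpi(Y_t)\|_p\asymp\varpi(z)$ for each $p\ge1$. Also $\|\Sigma_t\Sigma_t^*-a(w)\|_2\lesssim\rho(z)$. Itô's formula, Cauchy–Schwarz and (5) therefore give
$$\frac{Q_h\psi-\psi}{h}\ge c\delta^2\rho^{-d-2}+(c\rho^{-1/2}-C)\vartheta-C\lambda^{-d-2}
\ge c\delta^2\rho^{-d-2}-C'\lambda^{-d-2}. \tag{6}$$
For the last step, the middle term is negative only where $\rho\gtrsim1$, and there $\vartheta\lesssim\lambda^{-d-2}$.

Let $G(z)=\int_\delta^2r^{1-d}\mathbf 1_{|z|<r}\,dr$. The definition of $\psi$ gives
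$$-C\big(G(\cdot-w)+\lambda^{-d-2}\big)\le\psi\le C\lambda^{-d-2}.$$
Moreover, for $t\le1$,
$$\mathbb E^x\lambda(Y_t)^{-d-2}\le\lambda(x)^{-d-2}\,\mathbb E^x\langle Y_t-x\rangle^{d+2}\lesssim\lambda(x)^{-d-2}.$$
Summing (6) along the chain thus yields
$$\mathbb E^x\,h\sum_{k<n}\frac{\delta^2}{(\delta+|y_k-w|)^{d+2}}\lesssim G(x-w)+\langle x-w\rangle^{-d-2}. \tag{7}$$

By Lemma 4,
$$\mathbb E_k|F(y_{k+1})|^2\lesssim\int\frac{\delta^2|F(w)|^2}{(\delta+|y_k-w|)^{d+2}}\,dw+h\|F\|_\infty^2 .$$
Bound the term $k=0$ of the desired sum by $h\|F\|_\infty^2$, and use (7) for the others. The sum is then at most a constant times
$$\int|F(w)|^2\big(G(x-w)+\langle x-w\rangle^{-d-2}\big)\,dw+h\|F\|_\infty^2 .$$
The part containing $G$ is at most $N_\delta(F)^2$. The other integral is $\lesssim\|F\|_{2,\mathrm{ul}}^2\lesssim N_\delta(F)^2$. ∎

For random sequences and processes, respectively, write
$$\|Z_k\|_{[p]}=\Big\|\Big(h\sum_{k<n}|Z_k|^2\Big)^{1/2}\Big\|_p,\qquad 
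\|Z_t\|_{[p]}=\Big\|\Big(\int_0^1|Z_t|^2dt\Big)^{1/2}\Big\|_p .$$

**Lemma 6 (square functions).** For bounded Borel $F$ and $f$,
$$\|F(y_k)\|_{[p]}\lesssim\|F\|_*, \tag{8}$$
$$\|f(y_{k+1})-f(y_k)\|_{[p]}+\|f(Y_t)-f(Y_{\underline t})\|_{[p]}\lesssim\varepsilon_f, \tag{9}$$
$$\|\sigma(Y_t)-\Sigma_t\|_{[p]}\lesssim\delta\varepsilon_{\nabla\sigma}+h. \tag{10}$$

*Proof.* Let $\phi(x,z)$ be Borel, with $\|\phi(\cdot,z)\|_*\le A\langle z/\delta\rangle^2$ for all $z$. We claim that, uniformly in $s\in(0,h]$,
$$\|\phi(y_k,Y_{t_k+s}-y_k)\|_{[p]}\lesssim A. \tag{11}$$
Take $A=1$ and set $\Theta_k=h|\phi(y_k,Y_{t_k+s}-y_k)|^2$. We have $h|\phi(x,\sqrt s\,y)|^2\le\langle y\rangle^4$. So for each integer $i\ge1$, Lemma 4 gives
$$\mathbb E_k\Theta_k^i\lesssim_i hF_i(y_k)^2+h,\qquad 
F_i(x)^2=\int|\phi(x,\sqrt s\,y)|^2\langle y\rangle^{4i}\gamma(y)\,dy .$$
By Fubini, $\|F_i\|_*\lesssim_i1$. Lemma 5 and the Markov property now give
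$$\mathbb E_k\sum_{k\le j<n}\Theta_j^i\lesssim_i1\qquad\text{for every }k .$$

For an integer $p$, expand $(\sum_k\Theta_k)^p$ as a linear combination, depending only on $p$, of sums
$$\sum_{k_1<\dots<k_r}\Theta_{k_1}^{i_1}\cdots\Theta_{k_r}^{i_r}.$$
Each $\Theta_k$ is $\mathcal F_{t_{k+1}}$-measurable. Conditioning successively, starting from the last index, bounds the expectation of each such sum by a constant. This proves (11). Averaging $\sum_k\Theta_k$ over $s$ and using Minkowski's inequality also gives
$$\|\phi(Y_{\underline t},Y_t-Y_{\underline t})\|_{[p]}\lesssim A .$$

The choices $\phi=F(x)$ and $\phi=\Delta_zf(x)$ prove (8) and (9). For (10) take
$$\phi(x,z)=\sigma(x+z)-\sigma(x)-\nabla\sigma(x)[z].$$
Then $|\phi|\le2\|\nabla\sigma\|_\infty|z|$. For each $z$ and almost every $x$, we have $\phi(x,z)=\int_0^1\Delta_{rz}\nabla\sigma(x)[z]\,dr$. So by (2) we may take $A\lesssim\delta\varepsilon_{\nabla\sigma}$. Finally, by (1), $\sigma(Y_t)-\Sigma_t$ differs from $\phi(Y_{\underline t},Y_t-Y_{\underline t})$ by $O(h)$ in every $L^p$. ∎

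## 4. The corrector and the quadrature estimate

**Lemma 7 (corrector).** For every bounded Borel $f$ there is a Borel $v$ with $\|v\|_\infty\lesssim\|f\|_\infty$ and $\varepsilon_v\lesssim\varepsilon_f$, such that
$$\nu:=\frac1h\int_0^h(Q_tf-f)\,dt-(Q_hv-v)\qquad\text{satisfies}\qquad\|\nu\|_*\lesssim\delta\varepsilon_f .$$

*Proof.* The function
$$m(s)=\frac1{1-e^{-s}}-\frac1s$$
is smooth on $[0,\infty)$, has $m(0)=\frac12$, and satisfies
$$(e^{-s}-1)\,m(s)=\int_0^1(e^{-ts}-1)\,dt. \tag{12}$$

Define $K$ by its Fourier transform $\widehat K(\xi)=m(|\xi|^2/2)-1$. Since $m(s)-1=(e^s-1)^{-1}-s^{-1}$, we have $|\partial^\beta\widehat K(\xi)|\lesssim_\beta\langle\xi\rangle^{-2-|\beta|}$. A smooth dyadic partition in $\xi$ and integration by parts give $K=\sum_{j\ge0}K^{(j)}$ with
$$|\nabla^iK^{(j)}(y)|\lesssim2^{j(d-2+i)}\langle2^jy\rangle^{-d-3}\qquad(i=0,1).$$
Thus $K\in L^1\cap C^1(\mathbb R^d\setminus\{0\})$, $\int K=-\frac12$, and
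$$|K(y)|+|y||\nabla K(y)|\lesssim\kappa(y):=\sum_{j\ge0}2^{j(d-2)}\langle2^jy\rangle^{-d-2},\qquad\int\langle y\rangle\kappa(y)\,dy<\infty .$$

Put $S(x)=a(x)^{-1/2}$ and $K_x(y)=\det S(x)\,K(S(x)y)$. The map $S$ is Lipschitz, and convex combinations of its values are bounded and uniformly positive definite. Differentiating along the segment from $S(x)$ to $S(x')$ gives the second of the bounds
$$|K_x(y)|\lesssim\kappa(y),\qquad|K_x(y)-K_{x'}(y)|\lesssim|x-x'|\kappa(y). \tag{13}$$

Define
$$V(x,z)=f(z)+\int f(z+\delta y)K_x(y)\,dy=\tfrac12f(z)+\int\Delta_{\delta y}f(z)K_x(y)\,dy,$$
and set $v(x)=V(x,x)$. Clearly $\|v\|_\infty\lesssim\|f\|_\infty$. By (2) and (13), $\|v-f/2\|_*\lesssim\varepsilon_f$, and hence $\varepsilon_v\lesssim\varepsilon_f$.

For fixed $x$, (12) with $s=h\,\xi\cdot a(x)\xi/2$ says that two finite signed measures have the same Fourier transform. Integrating $f(x+\cdot)$ against them gives, for every $x$,
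$$\mathbb E\,V(x,x+\sigma(x)W_h)-V(x,x)=\frac1h\int_0^h(P_tf-f)(x)\,dt .$$
Let $\nu_0$ be defined like $\nu$, with $P$ in place of $Q$. The last identity shows that
$$\nu_0(x)=\int\big[V(x,x+\delta w)-V(x+\delta w,x+\delta w)\big]\pi_x(w)\,dw. \tag{14}$$
By (13) and the second formula for $V$,
$$|\nu_0(x)|\lesssim\delta\iint|\Delta_{\delta y}f(x+\delta w)|\,\kappa(y)\gamma(w)\,dy\,dw .$$
So $\|\nu_0\|_*\lesssim\delta\varepsilon_f$, by translation invariance and (2). Finally, (4) applied to $f$ and $v$ gives $\|\nu-\nu_0\|_*\lesssim\delta\varepsilon_f$. ∎

**Proposition 8 (quadrature).** For bounded Borel $f,g:\mathbb R^d\to\mathbb R$,
$$\Big\|\sup_{t\le1}\Big|\int_0^tg(Y_r)\big(f(Y_r)-f(Y_{\underline r})\big)dr\Big|\Big\|_p\lesssim\varepsilon_f\varepsilon_g+\|f\|_\infty\|P_hg-g\|_* .$$

*Proof.* Take $v$ and $\nu$ from Lemma 7. Put $v_k=v(y_k)$, $g_k=g(y_k)$, $\eta=Q_hg-g$ and
$$D_k=\frac1h\int_{t_k}^{t_{k+1}}\big(f(Y_r)-f(y_k)\big)dr-(v_{k+1}-v_k).$$
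Then $\mathbb E_kD_k=\nu(y_k)$ and $\mathbb E_k(g_{k+1}-g_k)=\eta(y_k)$. Therefore
$$M_k=g_k\big(D_k-\nu(y_k)\big),\qquad M_k'=-v_k\big(g_{k+1}-g_k-\eta(y_k)\big)$$
are martingale differences. The discrete product rule gives
$$\int_{t_k}^{t_{k+1}}g(Y_r)\big(f(Y_r)-f(y_k)\big)dr=h(g_{k+1}v_{k+1}-g_kv_k)+hM_k+hM_k'+R_k, \tag{15}$$
where
$$\begin{aligned}R_k={}&\int_{t_k}^{t_{k+1}}\big(g(Y_r)-g_k\big)\big(f(Y_r)-f(y_k)\big)dr-h(g_{k+1}-g_k)(v_{k+1}-v_k)\\&+hg_k\nu(y_k)-hv_k\eta(y_k).\end{aligned}$$

Sum (15) over the complete steps before time $t$. The telescoping sum and the last incomplete step are $O(h\|f\|_\infty\|g\|_\infty)$. By BDG, (8) and (9),
$$\Big\|\max_{j\le n}\Big|h\sum_{k<j}(M_k+M_k')\Big|\Big\|_p\lesssim\delta\|M_k+M_k'\|_{[p]}
\lesssim\delta\|g\|_\infty\varepsilon_f+\delta\|f\|_\infty(\varepsilon_g+\|\eta\|_*).$$
Cauchy–Schwarz, followed by (8) and (9) with exponent $2p$, gives
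$$\Big\|\sum_{k<n}|R_k|\Big\|_p\lesssim\varepsilon_f\varepsilon_g+\delta\|g\|_\infty\varepsilon_f+\|f\|_\infty\|\eta\|_* .$$
To conclude, use $\delta\|f\|_\infty\le\varepsilon_f$, $\delta\|g\|_\infty\le\varepsilon_g$, and the bound $\|\eta\|_*\lesssim\|P_hg-g\|_*+\delta\varepsilon_g$ from (4). ∎

## 5. Proof of Theorem 1

In this section $q=4d+4$.

**Lemma 9.** There are a constant $\theta=\theta(d,L)\ge1$ and a function $u\in W^{2,q}_{\rm loc}\cap C^1(\mathbb R^d;\mathbb R^d)$ such that, with $H=I+\nabla u$,
$$\tfrac12a:\nabla^2u+Hb=\theta u\ \text{ a.e.},\qquad\|u\|_\infty+\|\nabla u\|_\infty\le\tfrac12,\qquad\|\nabla^2u\|_{q,\mathrm{ul}}\lesssim1. \tag{16}$$
Moreover,
$$\varepsilon_H\lesssim\delta,\qquad\|P_hH-H\|_*\lesssim\delta\varepsilon_b+h. \tag{17}$$

*Proof.* Solve the equation componentwise on balls, with zero boundary values [GT, Theorem 9.15]. The maximum principle [GT, Theorem 9.1] bounds each component by $L/\theta$. The interior estimate [GT, Theorem 9.11] controls the $W^{2,q}$ norm on a ball by the $L^q$ norms of the solution and the forcing on the doubled ball. By weak compactness we obtain an entire solution with $\|u\|_\infty\lesssim1/\theta$ and $\|\nabla^2u\|_{q,\mathrm{ul}}\le C(\theta)$.

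The function $\tilde u(y)=u(x+\theta^{-1/2}y)$ solves
$$\tfrac12\tilde a:\nabla^2\tilde u+\theta^{-1/2}(\nabla\tilde u)\tilde b-\tilde u=-\tilde b/\theta,$$
where $\tilde a,\tilde b$ are rescaled in the same way. The interior estimate for this equation is uniform in $x$ and $\theta\ge1$. With the Sobolev embedding it gives $|\nabla\tilde u(0)|\lesssim1/\theta$, that is, $|\nabla u(x)|\lesssim\theta^{-1/2}$. Fixing $\theta$ large proves (16).

By (3), $\varepsilon_u+\varepsilon_H\lesssim\delta$. By (2), the function $\Phi=\theta u-Hb$ satisfies $\varepsilon_\Phi\lesssim\varepsilon_b+\delta$.

Fix $x$. The heat equation with the constant matrix $a(x)$, with one derivative placed on the Gaussian kernel, gives
$$(P_hH-H)(x)=-\int_0^ht^{-1/2}\int\big(\tfrac12a(x):\nabla^2u(x+\sqrt t\,y)\big)\otimes\nabla\pi_x(y)\,dy\,dt .$$
For almost every $z$,
$$\tfrac12a(x):\nabla^2u(z)=\Phi(z)+\tfrac12(a(x)-a(z)):\nabla^2u(z).$$
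Since $a$ is Lipschitz and $\int\nabla\pi_x=0$, we get
$$|P_hH-H|(x)\lesssim\int_0^h\!\!\int\Big(t^{-1/2}|\Delta_{\sqrt t\,y}\Phi(x)|+|\nabla^2u(x+\sqrt t\,y)|\Big)\gamma(y)\,dy\,dt .$$
By (2), the first contribution has $\|\cdot\|_*$ norm $O(\delta\varepsilon_\Phi)$. By (3), the second has $N_\delta$ norm $O(h)$. By Hölder's inequality, the supremum of the second is $\lesssim\int_0^ht^{-d/(2q)}dt\lesssim\delta$. This proves (17). ∎

We use two classical results of Krylov [K, Chapter 2, §§2, 3, 10]. Let $\Xi$ be an Itô process with bounded drift and bounded, uniformly elliptic diffusion matrix. Then Itô's formula holds for functions in $W^{2,q}_{\rm loc}$, and for $F\ge0$,
$$\mathbb E\Big[\int_s^1F(\Xi_r)\,dr\,\Big|\,\mathcal F_s\Big]\lesssim\|F\|_{L^{d+1}} .$$
Apply this conditionally to $F^2\langle\cdot-\Xi_s\rangle^{-2}$ and use Cauchy–Schwarz. The result is
$$\mathbb E\Big[\int_s^tF(\Xi_r)\,dr\,\Big|\,\mathcal F_s\Big]\lesssim(t-s)^{1/2}\|F\|_{2d+2,\mathrm{ul}} .$$
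Given $\mu>0$, split $[0,1]$ into intervals on which $\mu$ times this bound is at most $\frac12$. On each interval, expanding the exponential into ordered integrals bounds the conditional exponential moment by $2$ (Khasminskii's lemma). Hence
$$\mathbb E\exp\Big(\mu\int_0^1F(\Xi_r)\,dr\Big)\le C(\mu,\|F\|_{2d+2,\mathrm{ul}}). \tag{18}$$

**Step 1: localisation.** Let
$$\tau=1\wedge\inf\{t:|W_t-W_{\underline t}|\ge c_0\}.$$
For a small constant $c_0>0$, $\Sigma_t$ is bounded and uniformly elliptic for $t<\tau$. Continuing $Y$ after $\tau$ with diffusion coefficient $\sigma(0)$ shows that Krylov's results apply to $Y$ up to time $\tau$. By (16) and (18),
$$\|\mathbf 1_{t<\tau}\nabla^2u(Y_t)\|_{[p]}\lesssim1. \tag{19}$$
Also $\mathbb P(\tau<1)\lesssim ne^{-cn}$. By Cauchy–Schwarz, this event contributes $O(|x_0-y_0|+h)$ to $\operatorname{err}_p(n)$. It remains to estimate the error up to time $\tau$.

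**Step 2: consistency.** Let $\Psi(x)=x+u(x)$ and $Z_t=\Psi(X_{t\wedge\tau})-\Psi(Y_{t\wedge\tau})$. By (16), $|Z_t|\asymp|X_{t\wedge\tau}-Y_{t\wedge\tau}|$. Itô's formula and (16) give
$$Z_t=Z_0+\mathcal E_{t\wedge\tau}+U_t, \tag{20}$$
where
$$U_t=\int_0^{t\wedge\tau}\theta\big(u(X_r)-u(Y_r)\big)dr+\int_0^{t\wedge\tau}\big((H\sigma)(X_r)-(H\sigma)(Y_r)\big)dW_r$$
and
$$\begin{aligned}\mathcal E_t={}&\int_0^tH(Y_r)\big(b(Y_r)-b(Y_{\underline r})\big)dr+\frac12\int_0^t\big(a(Y_r)-\Sigma_r\Sigma_r^*\big):\nabla^2u(Y_r)\,dr\\&+\int_0^tH(Y_r)\big(\sigma(Y_r)-\Sigma_r\big)dW_r .\end{aligned}$$

Bound the first integral in $\mathcal E$ componentwise by Proposition 8 and (17). For the second, use $|a(Y_r)-\Sigma_r\Sigma_r^*|\lesssim|\sigma(Y_r)-\Sigma_r|$ for $r<\tau$, then Cauchy–Schwarz, (10) and (19). For the third, use BDG and (10). With $\mathcal E^*=|Z_0|+\sup_{t\le\tau}|\mathcal E_t|$, we obtain, for every $p$,
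$$\|\mathcal E^*\|_p\lesssim|x_0-y_0|+h+\delta(\varepsilon_b+\varepsilon_{\nabla\sigma}). \tag{21}$$

**Step 3: stability.** Morrey's inequality and the boundedness of $H\sigma$ give, for all $x,x'$,
$$|(H\sigma)(x)-(H\sigma)(x')|\lesssim\mathcal M(x)|x-x'|,$$
where
$$\mathcal M(x)=1+\sup_{0<r\le1}\Big(r^{-d}\int_{B_r(x)}|\nabla(H\sigma)|^{d+1}\Big)^{1/(d+1)} .$$
The Hardy–Littlewood inequality gives $\|\mathcal M\|_{q,\mathrm{ul}}\lesssim1$. By (18), $A_t=\int_0^t\mathcal M(X_r)^2dr$ has bounded exponential moments of every order.

By (20), $|Z_t|\le|U_t|+\mathcal E^*$. By Young's inequality, the drift in Itô's formula for $|U_t|^{4p}$ is therefore at most
$$\mu\,\mathcal M(X_t)^2\big(|U_t|^{4p}+(\mathcal E^*)^{4p}\big)$$
for a constant $\mu$. Put $\mathcal R_t=e^{-\mu A_t}|U_t|^{4p}$. Since $\int_0^1\mu e^{-\mu A_t}dA_t\le1$, the process $\mathcal R$ is at most $(\mathcal E^*)^{4p}$ plus a local martingale starting at $0$.

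Localisation and Fatou's lemma give $\mathbb E\mathcal R_T\le\mathbb E(\mathcal E^*)^{4p}$ for every stopping time $T\le1$. Stopping at level $r$ yields $\mathbb P(\sup_t\mathcal R_t>r)\le\mathbb E(\mathcal E^*)^{4p}/r$. Integrating this tail bound,
$$\mathbb E\sup_t\mathcal R_t^{1/2}\le2\|\mathcal E^*\|_{4p}^{2p}.$$
By Cauchy–Schwarz,
$$\mathbb E\sup_t|U_t|^p\le\big(\mathbb Ee^{\mu A_1/2}\big)^{1/2}\big(\mathbb E\sup_t\mathcal R_t^{1/2}\big)^{1/2}\lesssim\|\mathcal E^*\|_{4p}^p .$$
Combine this with (20), (21) and $\varepsilon_f\le\omega_f(\delta)+L\delta$ for $f=b,\nabla\sigma$. This proves Theorem 1. ∎

## 6. Proof of Corollary 2

Let $|z|\le\delta$ throughout.

**(a)** Since $N_\delta(F)\lesssim\|F\|_\infty$, we have $\omega_f(\delta)\lesssim\delta^\alpha$.

**(b)** Boundedness and Hölder's inequality give, for $r\le2$,
$$\int_{B_r(x)}|\Delta_zf|^2\lesssim r^d\min(1,\delta^{2\alpha}r^{-2d/q}).$$
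Therefore
$$\omega_f(\delta)^2\lesssim\int_\delta^2r\min(1,\delta^{2\alpha}r^{-2d/q})\,dr .$$
This is $O(\delta^{2\alpha})$ for $q>d$, and $O(\delta^{2\alpha}\log(2/\delta))$ for $q=d$. For $q<d$, splitting the integral at $r=\delta^{\alpha q/d}$ gives $O(\delta^{2\alpha q/d})$.

**(c)** We have $|\Delta_zf(y)|^2\lesssim\delta+\mathbf 1_{\operatorname{dist}(y,\Gamma)\le\delta}$. Hence
$$\omega_f(\delta)^2\lesssim\int_\delta^2r^{1-d}(\delta r^d+\delta r^{d-1})\,dr\lesssim\delta .$$

**(d)** The first claim follows from $\omega_f\lesssim\|f\|_\infty$. For the second, choose $\chi_R\in C_c^\infty$ equal to $1$ on $B_R(0)$. Set
$$b_R=\chi_Rb,\qquad\sigma_R(x)=\sigma(\chi_R(x)x).$$
Choose a bounded, compactly supported version of $\nabla\sigma_R$ equal to $\nabla\sigma$ on $B_R(0)$. These coefficients satisfy (A), with a constant depending on $R$.

By (3) and the continuity of translations in $L^{d+1}$, both $\omega_{b_R}(\delta)$ and $\omega_{\nabla\sigma_R}(\delta)$ tend to $0$ with $\delta$. By Theorem 1, the corresponding solution and scheme satisfy $\sqrt n\sup_t|X^R_t-X^{R,n}_t|\to0$ in probability.

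If $\sup_t|X_t|<R-1$, then $X=X^R$ by pathwise uniqueness. If also $\sup_t|X^R_t-X^{R,n}_t|<1$, then $X^{R,n}$ stays in $B_R(0)$ and so equals $X^n$. Letting $R\to\infty$ shows that $\sqrt n\sup_t|X_t-X^n_t|\to0$ in probability. This sequence is bounded in $L^{2p}$ by the first claim, so it converges in $L^p$. ∎

## 7. Proof of Theorem 3

For periodic $F$ in dimension one, $N_\delta(F)\asymp\|F\|_{L^2(0,2\pi)}$. Thus $\omega_b(\delta)\asymp w:=w_b(\delta)$, and the upper bound follows from Theorem 1. We prove the lower bound.

**Step 1: reduction to stationary Brownian motion.** Here $\frac12\le H\le\frac32$, and $H$ is Lipschitz because (16) bounds $u''$. Itô's formula gives $u(x)=\mathbb E\int_0^\infty e^{-\theta t}b(X_t)\,dt$ for the solution started at $x$. So $u$ and $H$ are periodic.

Since $\Sigma=1$, identity (20) holds without stopping, and only the first integral in $\mathcal E$ remains. Writing $\mathcal E=Z-U$ and applying BDG to $U$ gives
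$$\big\|\sup_t|\mathcal E_t|\big\|_4\lesssim\operatorname{err}_4(n).$$

By Girsanov's theorem, $Y$ is a Brownian motion under a measure $\widetilde{\mathbb P}$ whose density is bounded in $L^2(\mathbb P)$. By Cauchy–Schwarz, $\widetilde{\mathbb E}\sup_t|\mathcal E_t|^2\lesssim\operatorname{err}_4(n)^2$.

Let $T=jh\le\frac12$, with $j$ a positive integer. Under $\widetilde{\mathbb P}$, the density of $Y_{1-T}$ modulo $2\pi$ is bounded below by an absolute constant. Applying the Markov property to $\mathcal E_1-\mathcal E_{1-T}$ therefore gives
$$\|J\|_2\lesssim\operatorname{err}_4(n),\qquad J=\int_0^TH(\beta_r)\big(b(\beta_r)-b(\beta_{\underline r})\big)dr. \tag{22}$$
Here $\beta_r=\beta_0+W_r$, with $\beta_0$ uniform on $[0,2\pi]$ and independent of $W$.

**Step 2: the martingale dominates.** Use (15) with $\beta$ in place of $Y$, $f=b$ and $g=H$. For this process the one-step operator is $P_t$. So $\nu=0$ by (14), and $\eta=P_hH-H$.

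Since $H$ is Lipschitz, the telescoping sum and $h\sum_{k<j}M_k'$ are $O(h)$ in $L^2$. For $F\in\{b,v\}$ and $r\le h$, integrating first over $\beta_0$ and using (2) gives
$$\big\|\big(H(\beta_r)-H(\beta_0)\big)\big(F(\beta_r)-F(\beta_0)\big)\big\|_2\lesssim\delta\varepsilon_F\lesssim\delta w+h .$$
By (17), also $\|\eta(\beta_0)\|_2\lesssim\delta w+h$. Stationarity modulo $2\pi$ then gives $\|R_k\|_2\lesssim h(\delta w+h)$. The $M_k$ are orthogonal and $H\ge\frac12$, so
$$\|J\|_2\ge\tfrac12\delta\sqrt T\,\|D_0\|_2-CT\delta w-Ch. \tag{23}$$

Let $\hat b_l$ be the Fourier coefficients of $b$. Those of $v$ are $m(\delta^2l^2/2)\hat b_l$. Parseval's identity in the variable $\beta_0$ gives $\|D_0\|_2^2=\sum_l|\hat b_l|^2\mathcal V(\delta l)$, where
$$\mathcal V(\xi)=\mathbb E\Big|\int_0^1(e^{i\xi W_t}-1)\,dt-m(\xi^2/2)(e^{i\xi W_1}-1)\Big|^2 .$$
The function $\mathcal V$ is continuous and has the following three properties.

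* It is positive for $\xi\ne0$. Indeed, the expression inside the modulus is continuous in the path, and it is nonzero on every nonconstant path ending at $0$. Wiener measure has full support.
* As $\xi\to0$, $\mathcal V(\xi)/\xi^2\to\mathbb E|\int_0^1W_t\,dt-\frac12W_1|^2=\frac1{12}$.
* As $|\xi|\to\infty$, $\mathcal V(\xi)\to1$. This holds because $m(\xi^2/2)\to1$ and $\int_0^1e^{i\xi W_t}dt\to0$ in $L^2$.

Hence $\mathcal V(\xi)\gtrsim\min(1,\xi^2)$, and
$$\|D_0\|_2^2\gtrsim\sum_l|\hat b_l|^2\min(1,\delta^2l^2)\gtrsim w^2 .$$
By (22) and (23),
$$(c\sqrt T-CT)\,\delta w\lesssim\operatorname{err}_4(n)+h .$$
Fix $T_0\in(0,\frac12]$ with $C\sqrt{T_0}\le c/2$. For $n\ge2/T_0$, choose a grid point $T\in[T_0/2,T_0]$. This gives $\delta w\lesssim\operatorname{err}_4(n)+h$. For smaller $n$ the same bound is trivial.

**Step 3: all moments.** Put $\mathcal X=h+\sup_t|X_t-Y_t|$. We have shown $\|\mathcal X\|_4\gtrsim\delta w+h$, while Theorem 1 gives $\|\mathcal X\|_7\lesssim\delta w+h$. Since $(\mathbb E\mathcal X^4)^2\le\mathbb E\mathcal X\cdot\mathbb E\mathcal X^7$, it follows that $\|\mathcal X\|_1\gtrsim\delta w+h$. This proves the lower bound for every $p\ge1$.

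The final assertion follows because $w_b$ is monotone and $B^\alpha_{2,\infty}$ is characterised by $w_b(\delta)=O(\delta^\alpha)$. ∎
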